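\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\Z{\mathbb{Z}}
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medskip}
\def\proof{\noindent {\it{Proof.} \hskip 2pt}}
\def\init{\mathrm{init}}
\def\term{\mathrm{term}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large \bf Stable Equivalence of Giambelli Type Matrices\\
by a Change of Basis}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm} \noindent{\bf Abstract.} Chen and Yang proved that all
Giambelli type matrices of a connected skew diagram are stably equivalent
over the ring of symmetric functions. We give a short proof, in which each
of these matrices is read off from one fixed matrix after a unitriangular
change of basis. The same argument shows, for an arbitrary skew shape, that
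the Jacobi-Trudi matrix is stably equivalent to the transpose of the dual
Jacobi-Trudi matrix. An example shows that the transpose cannot be omitted.

\section{Introduction}

Two matrices over a commutative ring with unit are \emph{stably
equivalent}, written $M\sim M'$, when a finite sequence of the following
moves leads from one to the other:
\begin{itemize}
\item[(i)] multiplication on the left by an invertible matrix;
\item[(ii)] multiplication on the right by an invertible matrix;
\item[(iii)] passage from $M$ to
$\begin{pmatrix}1&0\\0&M\end{pmatrix}$, or back (here $M$ may be empty).
\end{itemize}
This relation was introduced by Kuperberg \cite{Kup} in his study of
cokernels, which it preserves. We work over the ring
$\Lambda=\Z[h_1,h_2,\ldots]$ of symmetric functions, with the notation of
\cite{Mac}. The skew Schur function $s_{\lambda/\mu}$ is the determinant
both of the Jacobi-Trudi matrix and of its dual,
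\begin{equation}\label{JD}
J_{\lambda/\mu}=\left(h_{\lambda_i-\mu_j-i+j}\right)_{i,j=1}^{\ell(\lambda)},
\qquad
D_{\lambda/\mu}=\left(e_{\lambda'_i-\mu'_j-i+j}\right)_{i,j=1}^{\lambda_1},
\end{equation}
where $h_0=e_0=1$ and $h_k=e_k=0$ for $k<0$.

Kuperberg \cite[Theorem 14]{Kup} related these two matrices, over a
polynomial ring, to a common Kasteleyn-Percus matrix, and asked whether
their equivalence already holds over $\Lambda$ \cite[Question 15]{Kup}. Chen
and Yang \cite{CY1,CY2} settled the question. Their main theorem is that the
Giambelli type matrices of Hamel and Goulden \cite{HG}, one for each outside
decomposition of a connected skew diagram, are all stably equivalent over
$\Lambda$. It was later applied to Smith normal forms by Gao, Xie and Yang
\cite{GXY}.

The proof in \cite{CY1}, which builds on \cite{CYY,LP}, joins two
decompositions by a chain of twist transformations. It follows the ends of
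the strips through a twist for each of four types of diagonals, and finds
matrix operations for each type. Disconnected shapes then require empty
strips and four more cases. We know of no other method of proof in the
literature.

The proof given here has no twists, no types of diagonals and no separate
argument for disconnected shapes. We attach to $\lambda/\mu$ a single
matrix $\Omega$ over $\Lambda$, and to each cutting strip a basis. Written
in this basis, $\Omega$ is block triangular, and its diagonal blocks are an
identity matrix and, up to signs, the Giambelli type matrix. The only
computation is one telescoping sum.

Several ingredients are known. The use of a common third matrix follows
Kuperberg. Cutting strips are due to Chen, Yan and Yang \cite{CYY}, and rest
on the nested property of \cite{HG}, which we reprove. Our change of basis
is the principal pivot transform of Tucker \cite{Tuc}, applied to the matrix
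$(h_{q-p})$; over a field, the corresponding invariance of nullities is a
theorem of Brijder \cite{Bri}. For the vertical cutting strip it is the
inversion of $(h_{q-p})$ that underlies the classical comparison of the two
Jacobi-Trudi determinants \cite[I, (2.9)]{Mac}. Linear algebra was also used
by Kim and Yoo \cite{KY}, who derived the Hamel-Goulden determinant formula
from Bazin's identity on minors.

In Section 2 we locate the ends of the strips of an outside decomposition.
Section 3 contains the change of basis and the proof of the main theorem.
In Section 4 we obtain $J_{\lambda/\mu}\sim D_{\lambda/\mu}^{T}$ for every
skew shape. This is the statement of the journal version \cite{CY2}. The
preprint \cite{CY1} omits the transpose, and we show that it is needed.

\section{Cutting strips}

The diagram of $\lambda/\mu$ consists of the boxes $(i,j)$ with
$\mu_i<j\leq\lambda_i$, drawn in matrix coordinates, and $(i,j)$ has
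\emph{content} $j-i$. Connected will always mean edgewise connected. A
\emph{border strip} is a connected skew diagram containing no $2\times2$
square. Read from its lower left end, it proceeds by steps up and to the
right, and each step raises the content by one. We write $\init(\theta)$
and $\term(\theta)$ for the contents of the first and last boxes of a border
strip $\theta$. A partition of $\lambda/\mu$ into border strips is an
\emph{outside decomposition} if, in $\lambda/\mu$, the first box of each
strip lacks a left or a lower neighbor, and the last box lacks a right or an
upper neighbor.

Put $\ell=\ell(\lambda)$ and $K=\{1-\ell,\,2-\ell,\,\ldots,\,\lambda_1\}$,
and let a bar denote the complement in $K$. Define $A,B\subseteq K$ by the
left column below:
\begin{equation}\label{AB}
\begin{aligned}
A&=\{\mu_i-i+1: 1\leq i\leq\ell\}, &\qquad
\bar A&=\{j-\mu'_j: 1\leq j\leq\lambda_1\},\\
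B&=\{\lambda_i-i+1: 1\leq i\leq\ell\}, &
\bar B&=\{j-\lambda'_j: 1\leq j\leq\lambda_1\}.
\end{aligned}
\end{equation}
The right column is standard \cite[I, (1.7)]{Mac}. To see it, follow the
boundary of $\mu$ from the lower left to the upper right corner of the
$\ell\times\lambda_1$ rectangle, and number the steps consecutively by $K$.
The vertical step in row $i$ receives the number $\mu_i-i+1$, and the
horizontal step in column $j$ receives $j-\mu'_j$. The same applies to
$\lambda$. In particular, each set in \eqref{AB} is listed without
repetition.

For any subset $U\subseteq K$, let $\phi_U$ be the border strip with boxes
labeled $1-\ell,\ldots,\lambda_1-1$, in which box $k$ lies above box $k-1$
if $k\in U$, and to its right otherwise. Set
\begin{equation}\label{PQ}
P_U=(A\cap\bar U)\cup(\bar B\cap U),\qquad
Q_U=(B\cap\bar U)\cup(\bar A\cap U).
\end{equation}

Suppose for the rest of this section that $\lambda/\mu$ is connected and has
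no empty rows or columns, and let $\Pi$ be an outside decomposition. For
$k\in K$, the boxes of contents $k-1$ and $k$ lie on the zigzag
\[
\ldots,\ (i,i+k-1),\ (i,i+k),\ (i+1,i+k),\ \ldots .
\]
Both coordinates weakly increase along the zigzag, so those of its boxes
that belong to $\lambda/\mu$ are consecutive. They form a path whose links
are alternately horizontal and vertical. Call a link \emph{used} if its two
boxes belong to the same strip of $\Pi$. An inner box of the path has either
both a right and an upper neighbor, or both a left and a lower neighbor. Its
strip therefore continues to one of these two neighbors, so the box lies on
exactly one used link. Hence the used links are either precisely the
horizontal ones or precisely the vertical ones. This is the nested property
of \cite{HG}.

Let $U$ be the set of all $k$ for which the second alternative holds. Then
$\phi_U$ is the \emph{cutting strip} of $\Pi$ in the sense of \cite{CYY}.
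(Both alternatives hold only at the two extreme elements of $K$, where the
path has no links. These elements have no effect on $\phi_U$.)

\begin{lemm}\label{ends}
As $\theta$ runs over $\Pi$, the number $\init(\theta)$ runs once through
$P_U$, and $\term(\theta)+1$ runs once through $Q_U$.
\end{lemm}

\proof Let $k\notin U$. A box of content $k$ begins a strip exactly when it
is the first box $(i,\mu_i+1)$ of a row, and a box of content $k-1$ ends a
strip exactly when it is the last box $(i,\lambda_i)$ of a row. By
\eqref{AB}, such a box exists, and is then unique, if and only if $k\in A$,
respectively $k\in B$. For $k\in U$, the boxes in question are the bottom
box $(\lambda'_j,j)$ and the top box $(\mu'_j+1,j)$ of a column, and the
conditions become $k\in\bar B$ and $k\in\bar A$. \qed

\section{Giambelli type matrices}

For a border strip $\phi$ with consecutively labeled boxes and $p\leq q$,
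let $\phi[p,q]$ be its segment from box $p$ to box $q$. By convention,
$s_{\phi[p,q]}$ equals $1$ when $p=q+1$ and $0$ when $p>q+1$. The
\emph{Giambelli type matrix} \cite{HG,CYY} of an outside decomposition
$\Pi=(\theta_1,\ldots,\theta_m)$ with cutting strip $\phi$ is
\[
M(\Pi)=\left(s_{\phi[\init(\theta_j),\,\term(\theta_i)]}\right)_{i,j=1}^m .
\]

Now let $\lambda/\mu$ be any skew partition, connected or not, and let $U$
be any subset of $K$. For $p,q\in K$ put $r(p,q)=s_{\phi_U[p,q-1]}$, and let
\[
G_U=\bigl(r(p,q)\bigr)_{q\in Q_U,\ p\in P_U},
\]
with rows indexed by $q$ and columns by $p$. In the situation of Lemma
\ref{ends}, $M(\Pi)$ is $G_U$ up to the order of the rows and columns.

Let $(y_k)_{k\in K}$ be the standard basis of the module $\Lambda^K$ of
column vectors, and put
\[
x_k=\sum_{t\in K}h_{t-k}\,y_t=y_k+h_1y_{k+1}+h_2y_{k+2}+\cdots .
\]
Define $\Omega$ to be the square matrix whose columns are
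\[
x_k\quad (k\in A)\qquad\mbox{and}\qquad y_k\quad (k\in\bar B).
\]
It depends on $\lambda/\mu$ only. The set $U$ enters through the notation
\[
(z_k,w_k)=\begin{cases}(y_k,x_k),&k\notin U,\\ (x_k,y_k),&k\in U.\end{cases}
\]
The matrix $Z$ with columns $z_k$ $(k\in K)$ is lower unitriangular, so the
$z_k$ form a basis of $\Lambda^K$. We first express the $w_k$ in this basis.

\begin{lemm}\label{basis}
Let $\varepsilon_k=(-1)^{|\{u\in U:\,u<k\}|}$. For every $p\in K$,
\[
w_p=\sum_{q\in K}\varepsilon_p\,\varepsilon_q\,r(p,q)\,z_q .
\]
\end{lemm}

\proof The terms with $q<p$ vanish and the term with $q=p$ is $z_p$. Also,
$w_p-z_p$ equals $x_p-y_p$ if $p\notin U$, and $-(x_p-y_p)$ if $p\in U$. So
the assertion is
\begin{equation}\label{diff}
x_p-y_p=\sum_{q>p}(-1)^{|\{u\in U:\,p<u<q\}|}\,r(p,q)\,z_q .
\end{equation}
Neither side involves $y_t$ for $t\leq p$. Fix $t>p$, and let
$u_1<\cdots<u_c$ be the elements of $U$ strictly between $p$ and $t$. On the
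right of \eqref{diff}, only $q=u_1,\ldots,u_c$ and $q=t$ contribute to the
coefficient of $y_t$, which is therefore
\begin{equation}\label{coef}
\sum_{j=1}^{c}(-1)^{j-1}r(p,u_j)\,h_{t-u_j}+(-1)^c\,r(p,t).
\end{equation}
For $0\leq j\leq c$, let $\rho_j$ be the border strip with boxes
$p,\ldots,t-1$ that steps up into the boxes $u_1,\ldots,u_j$ and steps right
everywhere else. Then $s_{\rho_0}=h_{t-p}$ and $s_{\rho_c}=r(p,t)$, and we
have MacMahon's product rule \cite{MacM}
\[
r(p,u_j)\,h_{t-u_j}=s_{\rho_{j-1}}+s_{\rho_j}\qquad(1\leq j\leq c).
\]
Indeed, take a semistandard tableau of shape $\phi_U[p,u_j-1]$ with last
entry $a$, and a weakly increasing row of length $t-u_j$ with first entry
$b$. Attach the row to the right of $a$ if $a\leq b$, and above $a$ if
$a>b$. This produces every semistandard tableau of shape $\rho_{j-1}$ or
$\rho_j$ exactly once. Thus \eqref{coef} telescopes to
$s_{\rho_0}=h_{t-p}$, the coefficient of $y_t$ on the left of \eqref{diff}.
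\qed

\begin{lemm}\label{common}
For every skew partition $\lambda/\mu$ and every $U\subseteq K$, we have
$G_U\sim\Omega$ over $\Lambda$.
\end{lemm}

\proof By \eqref{PQ}, $P_U$ and $\bar Q_U$ agree with $A$ and $\bar B$
outside $U$, and with $\bar B$ and $A$ inside $U$. The columns of $\Omega$
are therefore
\[
z_k\quad(k\in\bar Q_U)\qquad\mbox{and}\qquad w_p\quad(p\in P_U).
\]
The columns of $Z^{-1}\Omega$ are the coordinates of these vectors in the
basis $(z_k)$. List them in the order just given, and list the rows in
$\bar Q_U$ before those in $Q_U$. By Lemma \ref{basis}, $Z^{-1}\Omega$
becomes
\[
\begin{pmatrix}
I & *\\[2pt]
0 & \bigl(\varepsilon_p\,\varepsilon_q\,r(p,q)\bigr)_{q\in Q_U,\ p\in P_U}
\end{pmatrix}.
\]
Clear the block $*$ by column operations, delete $I$ by move (iii), and
multiply row $q$ by $\varepsilon_q$ and column $p$ by $\varepsilon_p$. What
remains is $G_U$. \qed

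The main theorem follows at once.

\begin{theo}[{Chen and Yang \cite[Theorem 3.4]{CY1}}]\label{main}
If $\lambda/\mu$ is a connected skew diagram, then $M(\Pi)\sim M(\Pi')$ over
$\Lambda$ for any two outside decompositions $\Pi$ and $\Pi'$ of
$\lambda/\mu$.
\end{theo}

\proof Translating the diagram shifts all contents by a constant and changes
neither matrix, so we may assume that there are no empty rows or columns. By
Lemmas \ref{ends} and \ref{common}, both matrices are stably equivalent to
$\Omega$. \qed

\section{Jacobi-Trudi matrices}

Lemma \ref{common} allows disconnected shapes, as well as empty rows and
columns. It remains only to take the two extreme choices of $U$.

\begin{theo}[Chen and Yang \cite{CY2}]\label{JT}
For every skew partition $\lambda/\mu$, we have
$J_{\lambda/\mu}\sim D_{\lambda/\mu}^{T}$ over $\Lambda$.
\end{theo}

\proof For $U=\emptyset$ we have $r(p,q)=h_{q-p}$, $P_U=A$ and $Q_U=B$. The
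entry of $G_\emptyset$ in row $\lambda_i-i+1$ and column $\mu_j-j+1$ is
$h_{\lambda_i-\mu_j-i+j}$, so $G_\emptyset=J_{\lambda/\mu}$. For $U=K$ we
have $r(p,q)=e_{q-p}$, $P_U=\bar B$ and $Q_U=\bar A$. The entry of $G_K$ in
row $i-\mu'_i$ and column $j-\lambda'_j$ is $e_{\lambda'_j-\mu'_i-j+i}$, so
$G_K=D_{\lambda/\mu}^{T}$. Now apply Lemma \ref{common}. \qed

\noindent{\bf Remark.} With the indexing \eqref{JD}, the transpose cannot be
dropped. Take $\lambda=(3,2)$ and $\mu=\emptyset$, and write $J$ and $D$ for
the two matrices, so that
\[
J=\begin{pmatrix}h_3&h_4\\ h_1&h_2\end{pmatrix}.
\]
Theorem \ref{JT} gives $D\sim J^T$, so $J\sim D$ would imply $J\sim J^T$.
Map $\Lambda$ to $R=\Z[\alpha,\beta]$ by $h_3\mapsto\alpha$,
$h_4\mapsto\beta$ and $h_k\mapsto0$ for all other $k\geq1$. Stable
equivalence is preserved by ring homomorphisms. The cokernel of the image of
$J$ is $R/(\alpha,\beta)\oplus R$, which has torsion. The cokernel of the
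image of $J^T$ is $R^2/R(\alpha,\beta)^T$, which embeds in $R$ by
$(f,g)^T\mapsto\beta f-\alpha g$ and so has none. Hence $J\not\sim D$.

\section*{Appendix}

We illustrate Lemma \ref{common} with the same shape $(3,2)$. Here
$K=\{-1,0,1,2,3\}$, $A=\{-1,0\}$ and $B=\{1,3\}$. For the decomposition into
hooks we may take $U=\{0\}$, so that $P_U=\{-1,0\}$, $Q_U=\{1,3\}$, and the
new basis is $y_{-1},x_0,y_1,y_2,y_3$. With the rows in increasing order and
the columns in the order $y_{-1},x_0,y_2,x_{-1},y_0$,
\[
\Omega=\begin{pmatrix}
1&0&0&1&0\\
0&1&0&h_1&1\\
0&h_1&0&h_2&0\\
0&h_2&1&h_3&0\\
0&h_3&0&h_4&0
\end{pmatrix},\qquad
Z^{-1}\Omega=\begin{pmatrix}
1&0&0&1&0\\
0&1&0&s_1&1\\
0&0&0&-s_{11}&-s_1\\
0&0&1&-s_{21}&-s_2\\
0&0&0&-s_{31}&-s_3
\end{pmatrix}.
\]
In each matrix, delete the three columns that are unit vectors, together
with the rows containing their $1$'s. This leaves
\[
\begin{pmatrix}h_1&h_2\\ h_3&h_4\end{pmatrix}
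\qquad\mbox{and}\qquad
-\begin{pmatrix}s_{11}&s_1\\ s_{31}&s_3\end{pmatrix},
\]
which are the Jacobi-Trudi matrix and the Giambelli matrix of $(3,2)$, up to
sign and the order of the rows and columns.

\end{document}
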